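\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\bA{\mathbf{A}}
\newcommand\bC{\mathbf{C}}
\newcommand\bG{\mathbf{G}}
\newcommand\bP{\mathbf{P}}
\newcommand\frh{\mathfrak{h}}
\newcommand\cn{\check{\mathfrak{n}}}
\newcommand\lau{(\!(t)\!)}
\newcommand\ser{[\![t]\!]}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Whit}{Whit}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
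\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\title[Whittaker coefficients by reduction to rank one]{Whittaker coefficients of geometric Eisenstein series by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taylor identified the Whittaker coefficient of a geometric Eisenstein series with the functions on a moduli stack of $\check N$-local systems. We give a more elementary proof, in which a calculation with pairs of coprime polynomials, Kostant's theorem and the K\"unneth formula replace the geometric Casselman--Shalika formula, chiral homology and derived deformation theory.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Notation and conventions}
We keep the normalizations of \cite{T}. Thus $X$ is a smooth projective complex curve of genus $g$ with a chosen $\omega^{1/2}$, the reductive group $G \supset B = TN$ is simply connected, and the dual group $\check G \supset \check B = \check T \check N$ is taken over $k = \bC$. Write $\alpha_i$ and $\check\alpha_i$ for the simple coroots and roots, and $\rho$ and $\check\rho$ for the half sums of the positive ones. Put $|\lambda| = \langle \check\rho, \lambda\rangle$, and write $\lambda \geq 0$ if $\lambda = \sum n_i\alpha_i$ with all $n_i \geq 0$. The shifts that occur are $d_G = \dim \Bun_G$, $d_T = \dim \Bun_T$, and
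\begin{equation}\label{Shifts}
d^\lambda = \langle 2\check\rho, 4(g-1)\rho\rangle + 2|\lambda|, \qquad 2d_B^0 = d_G + d_T + d^0 .
\end{equation}

Functors, limits and colimits are derived. We compute with complexes of holonomic D-modules, call them sheaves, and use the notation and degree conventions of constructible sheaves. Verdier duality is denoted by $D$. Let $L = D\exp$ be the exponential sheaf on $\bA^1$ with stalks in degree zero, and put $L_f = f^*L$ for a function $f$. Then
\begin{equation}\label{Exp}
L_{f+f'} = L_f \otimes L_{f'}, \qquad \Gamma_c(\bA^1, L) = 0, \qquad \Gamma_c(\bG_m, L) = k[-1].
\end{equation}

The Eisenstein functor $\Eis_! = p_!q^*$ and the Whittaker sheaf $\Whit = r_!L_\chi$ come from the maps
\[ \Bun_T \xleftarrow{q} \Bun_B \xrightarrow{p} \Bun_G \xleftarrow{r} \Bun_{N^-}^{\omega^{-\rho}} \xrightarrow{\chi} \bA^1 . \]
Here $\Bun_{N^-}^{\omega^{-\rho}}$ classifies $B^-$-bundles with $T$-bundle $\omega^{-\rho}$, and $\chi$ adds up the classes in $H^1(X,\omega) = \bC$ attached to the simple roots.

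Fix a $\check T$-local system $\sigma$. It gives a rank one local system $\sigma^\beta$ for each coweight $\beta$, a local system of Lie algebras $\cn_\sigma$, and a derived stack $\Loc_{\check N}^\sigma = \Loc_{\check B} \times_{\Loc_{\check T}} \sigma$ with an action of $\check T$. We model the dg Lie algebra $\Gamma(X, \cn_\sigma)$ by smooth differential forms, and write $C_\bullet$ for Chevalley chains.

For $\lambda = \sum n_i \alpha_i \geq 0$, let $X^\lambda = \prod X^{(n_i)}$ be the space of divisors $\sum \lambda_j x_j$ with $\lambda_j \geq 0$ and $\sum \lambda_j = \lambda$. Let $\sigma^{(\lambda)}$ be the local system on it with stalks $\bigotimes \sigma_{x_j}^{\lambda_j}$. The Abel--Jacobi map $\AJ$ sends a divisor to $\omega^{-\rho}(-\sum \lambda_jx_j)$. Let $K = \bigoplus K^\lambda$ be the Hecke $\sigma$-eigensheaf on $\Bun_T$, with $K^\lambda$ supported on bundles of degree $-\lambda - 2(g-1)\rho$, normalized by
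\begin{equation}\label{CFT}
\AJ^*K^\lambda = (\sigma^{(\lambda)})^{-1}[d_T + d^\lambda].
\end{equation}

\subsection{Main theorem statement}
Compatibility of geometric Langlands with parabolic induction and with the Whittaker normalization suggests the following formula, which Taylor proved in \cite{T}.

\begin{maintheorem}
For every $\check T$-local system $\sigma$ on $X$ there is an isomorphism
\[ \Hom(\Whit, \Eis_!K)[d_G] = \cO(\Loc_{\check N}^\sigma), \]
under which $K^\lambda$ contributes the functions of weight $-\lambda$.
\end{maintheorem}

No regularity is assumed of $\sigma$. We share with \cite{T} three general facts about the setting, which we do not reprove.
\begin{enumerate}
\item[(a)] The constructible sheaf $\Eis_!K^\lambda$ has nilpotent singular support, see proposition 1.4.2 of \cite{GR}.
\item[(b)] On constructible sheaves with nilpotent singular support, the functor $\Hom(\Whit,-)[d_B^0]$ commutes with Verdier duality, see \cite{NT} or \cite{FR}.
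\item[(c)] The de Rham, restricted and Betti versions of $\Loc_{\check N}^\sigma$ agree, see proposition 4.3.3 and section 4.8.1 of \cite{AGKRRV}.
\end{enumerate}
The de Rham and Betti Whittaker functionals also agree on a sheaf $F$ as in (b), since both give the vanishing cycles of the conic sheaf $\chi_*r^!F$. So to obtain all three versions of the theorem, we may use D-modules on the left and the Betti stack on the right. The Whittaker functional preserves direct sums, so we may treat one $\lambda$ at a time.

\subsection{Proof outline}
Let $\pi : Z^\lambda \to X^\lambda$ be the open Zastava space, recalled below, and put $\cF^\lambda = \pi_!L_\chi[2|\lambda|]$. The theorem is the dual of the following chain of isomorphisms between complexes with finite dimensional cohomology:
\begin{equation}\label{Overview}
\begin{aligned}
\big(\Hom(\Whit, \Eis_!K^\lambda)[d_G]\big)^*
&\stackrel{\eqref{Unfold}}{=} \Gamma(X^\lambda, D\cF^\lambda \otimes \sigma^{(\lambda)}) \\
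&\stackrel{\eqref{Local}}{=} \Gamma(X^\lambda, \Upsilon^\lambda \otimes \sigma^{(\lambda)}) \\
&\stackrel{\eqref{Kunneth}}{=} C_\bullet(\Gamma(X,\cn_\sigma))^\lambda
\stackrel{\eqref{Functions}}{=} \big(\cO(\Loc_{\check N}^\sigma)^{-\lambda}\big)^* .
\end{aligned}
\end{equation}
The same intermediate terms appear in \cite{T}, and section \ref{SecUnfold} follows that paper for the first isomorphism. The other three are proved differently.

The second isomorphism is where the dual group enters. For it, \cite{T} quotes theorem 4.6.1 of Raskin \cite{Ras}, whose proof combines a limiting case of the geometric Casselman--Shalika formula with the study of Drinfeld's compactification in \cite{BG}. The later parabolic generalizations \cite{FH, GLC3} work with semi-infinite sheaves over the Ran space. We prove the isomorphism directly. In section \ref{SecCostalk}, fibering over maps to $G/P_i$ shows that the costalks of $\cF^\lambda$ satisfy the recursion in Bott's theorem. They therefore match Kostant's formula for the cohomology of $\cn$. In section \ref{SecExtend}, this and a top degree vanishing force $D\cF^\lambda$ and $\Upsilon^\lambda$ to extend across the main diagonal in the same way. Both extend by zero if $\lambda$ is a nonsimple coroot, and both are intermediate extensions if $\lambda$ is not a coroot.

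For the last two isomorphisms, \cite{T} uses the Beilinson--Drinfeld formula for chiral homology, and then ind-coherent sheaves on a formal completion of $\Loc_{\check N}^\sigma$. In sections \ref{SecChevalley} and \ref{SecFunctions} each becomes a K\"unneth formula, with no Ran space and no completion. A reader willing to quote Raskin's theorem can omit sections \ref{SecCostalk} and \ref{SecExtend}.

Several ideas are borrowed. The complex $\Upsilon^\lambda$ and its relation to local systems are due to Braverman and Gaitsgory \cite{BG}. Identifying a factorizable sheaf by induction across the main diagonal is the method of \cite{G1, Lys, G2} in the quantum setting, where the crucial estimate concerns the subtop cohomology of the fibers of $\pi$. The easier top degree vanishing, proposition \ref{StalkProp}, is known, compare \cite{G2} and proposition 7.1.7 of \cite{FGV}. Reduction to $\bP^1$-bundles is the usual way to prove functional equations of Eisenstein series, as in section 4 of \cite{Kap}, and our recursion imitates Demazure \cite{Dem}. That the classifying stack of a unipotent group behaves like an affine scheme is To\"en's idea \cite{To}, used for a similar purpose in section 12 of \cite{GLC2}. What appears to be new is the direct calculation of the costalks, and its use to determine $\cF^\lambda$.

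\section{Proof of the main theorem}
\subsection{Unfolding to the Zastava space}\label{SecUnfold}
In this section we write the Whittaker coefficient as an integral over $X^\lambda$.

Let $Z'$ be the part of $\Bun_B \times_{\Bun_G} \Bun_{N^-}^{\omega^{-\rho}}$ lying over the support of $K^\lambda$. It has finite type, and we again write $q$ and $\chi$ for its maps to $\Bun_T$ and $\bA^1$. It is the union of locally closed substacks $Z'_w$, indexed by the Weyl group, on which the $B$-reduction lies generically in the cell $N^-wB/B$. The open Zastava space is $Z^\lambda = Z'_1$. It is empty unless $\lambda \geq 0$, and $Z^0$ is a point. The divisor along which transversality fails defines $\pi : Z^\lambda \to X^\lambda$, and $q = \AJ \circ \pi$ on $Z^\lambda$.

We use the following standard descriptions of the scheme $Z^\lambda$, see \cite{FFKM, BFGM, BDF} or the review in section 2 of \cite{Ras}.
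\begin{enumerate}
\item[(Z1)] Over pairs of disjoint divisors, $(Z^{\mu+\nu},\chi)$ is identified with $(Z^\mu \times Z^\nu, \chi+\chi)$, associatively and commutatively. The triple $(Z^\lambda,\pi,\chi)$ is defined for any smooth curve, and near the divisor $\lambda x$ it is pulled back from $\bA^1$ along an \'etale coordinate at $x$.
\item[(Z2)] For the curve $\bA^1$ with coordinate $z$, the space $Z^\lambda$ consists of the maps $f : \bP^1 \to G/B$ of degree $\lambda$ with $f(\infty) = B$. The function $\chi$ is a nondegenerate character of $\mathfrak n^- = \mathfrak g/\mathfrak b$, evaluated on the derivative of $f$ at $\infty$ with respect to $1/z$.
\item[(Z3)] The fiber $\pi^{-1}(\lambda x)$ is the intersection $N^-\lau t^0 \cap N\lau t^\lambda$ in the affine Grassmannian, and has dimension $|\lambda|$. On it $\chi(ht^0) = \sum_i \Res h_i\,dt$, where the $h_i \in \bC\lau$ are the simple root coordinates of $h \in N^-\lau$.
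\item[(Z4)] The map $(\pi,\chi) : Z^{\alpha_i} \to X \times \bG_m$ is an isomorphism.
\end{enumerate}

\begin{proposition}
The Whittaker coefficient of $\Eis_!K^\lambda$ vanishes unless $\lambda \geq 0$, and in that case
\begin{equation}\label{Unfold}
\Hom(\Whit,\Eis_!K^\lambda)[d_G] = \Gamma(X^\lambda, D\cF^\lambda \otimes \sigma^{(\lambda)})^* .
\end{equation}
\end{proposition}
\begin{proof}
Adjunction gives $\Hom(\Whit, DF) = \Gamma_c(L_\chi \otimes r^*F)^*$. So by (a), (b) and base change,
\[ \Hom(\Whit,\Eis_!K^\lambda)[2d_B^0] = \Gamma_c(Z', L_\chi \otimes q^*K^\lambda). \]
By \eqref{Shifts} and \eqref{CFT}, the open stratum contributes $\Gamma(X^\lambda, \cF^\lambda \otimes (\sigma^{(\lambda)})^{-1})$ to the left side of \eqref{Unfold}. This equals the right side because $X^\lambda$ is proper.

The strata with $w \neq 1$ contribute nothing, by the following standard argument. Choose $i$ with $w^{-1}\check\alpha_i < 0$. Then the stabilizer $H = N^- \cap wNw^{-1}$ of $wB$ in $N^-$ contains the root subgroup $y_i : \bG_a \to N^-$ of $-\check\alpha_i$. For $x \in X$, let $V_x \subset Z'_w$ be the open locus where the relative position at $x$ is $w$. Finitely many $V_x$ cover $Z'_w$. By Mayer--Vietoris it is enough to show that $\Gamma_c$ vanishes on each finite intersection $V = V_x \cap V_{x'} \cap \cdots$.

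Trivialize $\omega^{1/2}$ on the formal disc at $x$ using a coordinate $t$. On that disc, a point of $V$ amounts to an $H$-bundle. Choose a normal subgroup $H'$ of finite codimension in $t^\rho H\ser t^{-\rho}$ that is contained in $H\ser$. Trivializations of the $H$-bundle modulo $H'$ form a torsor $\widetilde V \to V$ under a unipotent group, and passing to $\widetilde V$ only shifts $\Gamma_c$. Regluing at $x$ by $y_i(s/t)$, for $s \in \bG_a$, defines an action on $\widetilde V$. It translates $\chi$ by $s$, and it preserves $q$ because $H \subset wNw^{-1}$. Hence $\widetilde V = \bA^1 \times \chi^{-1}(0)$, our sheaf is an external product with $L$, and $\Gamma_c$ vanishes by \eqref{Exp}.
\end{proof}

\subsection{The Chevalley complex on the configuration space}\label{SecChevalley}
In this section we define $\Upsilon^\lambda$ as an explicit complex of constructible sheaves and compute its cohomology.

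Take one copy of $X^n$ for each sequence $(\beta_1,\dots,\beta_n)$ of positive coroots with sum $\lambda$, and put on it the constant sheaf $\cn^{\beta_1} \otimes \dots \otimes \cn^{\beta_n}$. Push these forward along the finite maps $(x_j) \mapsto \sum \beta_jx_j$ to $X^\lambda$ and take the direct sum. Let $\Upsilon^\lambda_n$ be its coinvariants for the permutation action of $S_n$ twisted by the sign. Define $\Upsilon^\lambda_n \to \Upsilon^\lambda_{n-1}$ by the Chevalley formula
\[ \xi_1 \wedge \dots \wedge \xi_n \mapsto \sum_{j<l} (-1)^{j+l}[\xi_j,\xi_l] \wedge \xi_1 \wedge \cdots \widehat{\xi_j} \cdots \widehat{\xi_l} \cdots \wedge \xi_n, \]
where in the $(j,l)$ term a section is first restricted to $x_j = x_l$. Placing $\Upsilon_n^\lambda$ in degree $-n$ gives a complex $\Upsilon^\lambda$. Its stalk at $\sum \lambda_jx_j$, with the $x_j$ distinct, is $\bigotimes C_\bullet(\cn)^{\lambda_j}$. In particular, the wedge product identifies $\Upsilon^\mu \boxtimes \Upsilon^\nu$ with $\Upsilon^{\mu+\nu}$ over pairs of disjoint divisors.

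Each $\Upsilon^\lambda_n[n]$ is a summand of the pushforward of $k[n]$ along a finite map from a smooth $n$-dimensional variety. It is therefore perverse, and all its composition factors have $n$-dimensional support. Being an iterated extension of these, $\Upsilon^\lambda$ is perverse.

\begin{proposition}
There is an isomorphism
\begin{equation}\label{Kunneth}
C_\bullet(\Gamma(X,\cn_\sigma))^\lambda = \Gamma(X^\lambda, \Upsilon^\lambda \otimes \sigma^{(\lambda)}).
\end{equation}
\end{proposition}
\begin{proof}
By the projection formula, tensoring with $\sigma^{(\lambda)}$ replaces the constant sheaves on $X^n$ by the local systems $\cn_\sigma^{\beta_1} \boxtimes \dots \boxtimes \cn_\sigma^{\beta_n}$. Resolve these by smooth differential forms. Forms can be restricted to diagonals, so the Chevalley differential extends, and global sections give a double complex computing the right side. The external product of forms maps the left side to this double complex, compatibly with both differentials. For each of the finitely many $n$ it is a quasi-isomorphism, by the K\"unneth formula for $X^n$ and exactness of $S_n$-coinvariants.
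\end{proof}

\subsection{Costalks by reduction to rank one}\label{SecCostalk}
In this section we compute the costalks of $\cF^\lambda$ on the main diagonal.

For integers $a$ and $b$, let $A_{a,b}$ be the space of pairs of polynomials $(u,v)$ in $z$, with $u$ monic of degree $a$ and $\deg v < b$. It is empty if $a<0$ and is otherwise an affine space. If $b \leq 0$ then $v=0$. Let $R_{a,b} \subset A_{a,b}$ be the open set of coprime pairs, and let $c$ be the coefficient of $z^{b-1}$ in $v$.

\begin{proposition}\label{RankOne}
We have $\Gamma_c(R_{a,b}, L_c) = 0$ except in two cases:
\begin{enumerate}
\item[(i)] $a = 0$ and $b \leq 0$, when $R_{a,b}$ is a point;
\item[(ii)] $a>0$ and $b = 1$, when $R_{a,b} = \bA^a \times \bG_m$ with $c$ the last coordinate.
\end{enumerate}
\end{proposition}
\begin{proof}
For $b \leq 1$ the only other nonempty space is $R_{0,1} = \bA^1$, with coordinate $c$, and \eqref{Exp} applies. For $b \geq 2$ we use inclusion-exclusion on common roots. Multiplying both polynomials by $(z-x_1)\cdots(z-x_n)$ gives a finite map
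\[ \mu_n : \bA^n \times A_{a-n,b-n} \to A_{a,b} \]
that preserves $c$. Alternating sums of pullbacks make the sign-isotypic parts into a complex
\[ k \to \mu_{1*}k \to (\mu_{2*}k)^{\sgn} \to (\mu_{3*}k)^{\sgn} \to \cdots . \]
Its stalk at $(u,v)$ is the augmented cochain complex of the simplex on the set of common roots. So it resolves the extension by zero of the constant sheaf on $R_{a,b}$. After tensoring with $L_c$, the $n$th term has compactly supported cohomology
\[ \Gamma_c(\bA^n,k)^{\sgn} \otimes \Gamma_c(A_{a-n,b-n},L_c). \]
For $n \geq 2$ the first factor vanishes, because $S_n$ acts trivially on $H_c^{2n}(\bA^n)$. For $n \leq 1$ the second factor vanishes, because $A_{a-n,b-n}$ is empty or has $c$ as one of its coordinates.
\end{proof}

\begin{proposition}\label{CostalkProp}
The costalk of $\cF^\lambda$ at $\lambda x$ is $k[-\ell(w)]$ if $\lambda = \rho - w\rho$ for some $w$ in the Weyl group, and is zero otherwise.
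\end{proposition}
\begin{proof}
By (Z1) we may take the curve to be $\bA^1$ and $x = 0$. Dilation of $z$, combined with the adjoint action of $\rho$, is a $\bG_m$-action on $Z^\lambda$ preserving $\chi$. Thus $\cF^\lambda$ is equivariant for an action contracting the affine space of divisors to its origin. For such a sheaf the costalk at the origin equals the compactly supported cohomology, by the contraction principle \cite{DG}. So the costalk is
\[ J^\lambda = \Gamma_c(Z^\lambda,L_\chi)[2|\lambda|], \]
with $Z^\lambda$ as in (Z2). This is defined for every coweight $\lambda$, vanishes unless $\lambda \geq 0$, and $J^0 = k$. Fix $i$ and put $m = \langle \check\alpha_i, \rho-\lambda\rangle$. We claim that
\begin{equation}\label{FE}
J^\lambda = 0 \ \text{ if } m = 0, \qquad J^{\lambda+m\alpha_i} = J^\lambda[-1] \ \text{ if } m>0 .
\end{equation}

The proposition follows from the claim. Indeed $\rho - (\lambda+m\alpha_i) = s_i(\rho-\lambda)$. Write $\rho - \lambda = w(\rho-\mu)$ with $\rho-\mu$ dominant and $w$ of minimal length. Applying \eqref{FE} along a reduced word gives $J^\lambda = J^\mu[-\ell(w)]$. If $J^\mu \neq 0$, then $\mu \geq 0$ and $\rho-\mu$ is regular. Regularity makes $-\mu$ dominant, so $\mu = 0$.

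To prove \eqref{FE}, let $P_i \supset B$ be the minimal parabolic attached to $i$. Let $M$ be the scheme of based maps $\bP^1 \to G/P_i$ whose degree is the image of $\lambda$. Both $Z^\lambda$ and $Z^{\lambda+m\alpha_i}$ map to $M$. Since $G$ is simply connected, $G/B \to G/P_i$ is the projectivization of a rank two vector bundle. A point of $M$ pulls this back to a bundle $E$ on $\bP^1$, with a marked line in $E_\infty$ given by the base point. Its fiber in $Z^\lambda$ consists of the line subbundles $\cO(-n_i) \subset E$ through the marked line, where $n_i$ is the coefficient of $\alpha_i$ in $\lambda$.

Choose a splitting $E(n_i) = \cO(a) \oplus \cO(b)$ whose first summand passes through the marked line. This is possible because, in any splitting, a summand of least degree can be moved to pass through any line of $E_\infty$ outside the other summand. The difference $a-b$ depends only on the point of $M$. The sum is the degree of the relative tangent bundle along a section of degree $\lambda$, so
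\[ a+b = \langle \check\alpha_i,\lambda\rangle = 1-m. \]
A subbundle as above is a nowhere vanishing section $(u,v)$ of $E(n_i)$ with value $(1,0)$ at $\infty$. Hence the fiber is $R_{a,b}$. Near $\infty$ the corresponding section of $\bP(E)$ has affine coordinate $z^{a-b}v/u = c/z + O(z^{-2})$. The character in (Z2) is nonzero on the vertical tangent line $\mathfrak p_i/\mathfrak b$. So on the fiber, $\chi$ is its value on the first summand plus a nonzero multiple of $c$, and we may rescale $v$ to make that multiple $c$ itself.

By proposition \ref{RankOne}, the fiber contributes only if $m>0$ and $(a,b) = (0,1-m)$, or if $m<0$ and $(a,b) = (-m,1)$. This proves the claim for $m=0$.

Now let $m>0$. Replacing $\lambda$ by $\lambda+m\alpha_i$ replaces $m$ by $-m$. Hence for both degrees, only the locus $M' \subset M$ where $a-b = m-1$ contributes. This locus is cut out by fixing the splitting type of $E$ and, if $m>1$, requiring the marked line to lie in the subbundle of largest degree. So it is locally closed, and with its reduced structure the splitting can be chosen locally in families. Over $M'$, case (i) shows that $Z^\lambda \to M'$ is an isomorphism, its inverse given by the first summand. Let $\chi'$ be the function on $M'$ obtained from $\chi$ in this way. Case (ii) shows that the map
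\[ Z^{\lambda+m\alpha_i}|_{M'} \to M' \times \bG_m \]
with second coordinate $\chi-\chi'$ is an $\bA^m$-bundle. By \eqref{Exp},
\[ \Gamma_c(Z^{\lambda+m\alpha_i},L_\chi) = \Gamma_c(M',L_{\chi'})[-2m-1] = \Gamma_c(Z^\lambda,L_\chi)[-2m-1], \]
which is the rest of \eqref{FE}.
\end{proof}

\subsection{Extension across the diagonal}\label{SecExtend}
In this section we identify $D\cF^\lambda$ with $\Upsilon^\lambda$. Besides the costalks, we need only the following bound.

\begin{proposition}\label{StalkProp}
For $\lambda \neq 0$, the stalk of $\cF^\lambda$ at $\lambda x$ lies in degrees $\leq -1$.
\end{proposition}
\begin{proof}
The stalk is $\Gamma_c(Y,L_\chi)[2|\lambda|]$, where $Y$ is the $|\lambda|$-dimensional fiber in (Z3). The exponential of a nonconstant function is not algebraic. So by Poincar\'e duality on the smooth locus, $H_c^{2|\lambda|}(Y,L_\chi)$ vanishes unless $\chi$ is constant on some irreducible component $C$ of $Y$. Suppose that it is. We show that $\lambda=0$.

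The connected group $T\ser$ preserves $C$, and it multiplies the coordinates $h_i$ by arbitrary independent units. Constancy of $\sum \Res h_i\,dt$ therefore forces $h_i \in \bC\ser$ on $C$, for every $i$. In other words $C \subset U_i^-\lau t^0$, where $U_i^- \subset N^-$ is the unipotent radical of the parabolic opposite to $P_i$. Let $N_i$ be the root subgroup of $\check\alpha_i$. Then $N_i\ser$ preserves both $U_i^-\lau t^0$ and $N\lau t^\lambda$. So $N_i\ser \cdot C$ is an irreducible subset of $Y$ containing $C$, and must equal $C$. These subgroups generate $N\ser$, which therefore preserves $C$.

Take $y \in C$, and write its $G\ser$-orbit as $G\ser t^\mu$ with $\mu$ antidominant. This orbit has two dense open subsets
\[ B^-\ser N\ser y \subset N^-\lau t^0, \qquad B^-\ser N\ser t^\mu \subset N^-\lau t^\mu, \]
where the second inclusion holds because $N\ser$ fixes $t^\mu$. They must meet, so $\mu=0$. Thus $y=t^0$ and $\lambda=0$.
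\end{proof}

Kostant's theorem \cite{Kos} says that $C_\bullet(\cn)^\lambda$ is $k[\ell(w)]$ if $\lambda = \rho-w\rho$, and is acyclic otherwise. Comparing with proposition \ref{CostalkProp}, we find that
\begin{equation}\label{SameStalks}
(D\cF^\lambda)_{\lambda x} \simeq \Upsilon^\lambda_{\lambda x} \simeq
\begin{cases} k[\ell(w)] & \text{if } \lambda = \rho-w\rho, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

By (Z4) and \eqref{Exp}, we can fix isomorphisms $D\cF^{\alpha_i} = k_X[1] = \Upsilon^{\alpha_i}$. Factorization then identifies $D\cF^\lambda$ with $\Upsilon^\lambda$ on the open set $X^\lambda_\circ$ of divisors whose nonzero coefficients are all simple coroots.

\begin{proposition}[Raskin]
This identification extends uniquely to an isomorphism on $X^\lambda$,
\begin{equation}\label{Local}
D\cF^\lambda = \Upsilon^\lambda .
\end{equation}
\end{proposition}
\begin{proof}
We begin with uniqueness. If a divisor outside $X_\circ^\lambda$ is supported at $s$ points, then by factorization and \eqref{SameStalks} the stalk of $\Upsilon^\lambda$ there lies in degrees $<-s$. Such divisors form a locus of dimension at most $s$. So $\Upsilon^\lambda$ has no nonzero perverse quotient supported outside $X^\lambda_\circ$. Hence a map from $\Upsilon^\lambda$ to a perverse sheaf is determined by its restriction to $X_\circ^\lambda$. The same holds after any \'etale base change.

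For existence we induct on $|\lambda|$, the cases $|\lambda| \leq 1$ being clear. Let $\Delta = \{\lambda x\} \subset X^\lambda$ be the main diagonal and let $j$ be the inclusion of its complement. Pairs of disjoint nonzero divisors form an \'etale cover of the complement. On this cover, factorization and induction supply the required isomorphisms. They agree on overlaps by uniqueness. Since maps of perverse sheaves glue, we get $j^*D\cF^\lambda = j^*\Upsilon^\lambda$.

Suppose first that $\lambda$ is a coroot, with corresponding root $\check\lambda$. For an invariant inner product, $\rho-\lambda$ and $\rho$ have the same length only if $\langle\check\lambda,\rho\rangle = 1$, that is only if $\lambda$ is simple. So $\lambda$ is not of the form $\rho-w\rho$. By \eqref{SameStalks} both sheaves vanish on $\Delta$, and both equal $j_!j^*\Upsilon^\lambda$.

Suppose now that $\lambda$ is not a coroot. Then $\Upsilon_1^\lambda = 0$, so no composition factor of $\Upsilon^\lambda$ is supported on the curve $\Delta$. The sheaf $D\cF^\lambda$ is perverse, because it is perverse away from $\Delta$, and on $\Delta$ both it and its dual have stalks in degrees $\leq -1$, by \eqref{SameStalks} and proposition \ref{StalkProp}. Its composition factors are those of $\Upsilon^\lambda$, together with possibly some supported on $\Delta$. By \eqref{SameStalks}, the direct sum of the extra factors has Euler characteristic zero at every point. But a nonzero perverse sheaf has nonzero Euler characteristic at a general point of its support. So there are no extra factors, and both sheaves equal $j_{!*}j^*\Upsilon^\lambda$.
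\end{proof}

\subsection{Functions on the moduli of local systems}\label{SecFunctions}
In this section we compute $\cO(\Loc_{\check N}^\sigma)$ by cutting $X$ into contractible pieces.

We consider dg Lie algebras $\frh$ that are graded by nonzero coweights $\lambda \geq 0$ and have finite dimensional cohomology. For these, let $C^\bullet(\frh) = \bigoplus_\lambda (C_\bullet(\frh)^\lambda)^*$ be the commutative dg algebra of graded Chevalley cochains.

\begin{proposition}
There is a $\check T$-equivariant isomorphism
\begin{equation}\label{Functions}
\cO(\Loc_{\check N}^\sigma) = C^\bullet(\Gamma(X,\cn_\sigma)).
\end{equation}
\end{proposition}
\begin{proof}
Choose a finite good cover of $X$. For each nonempty intersection $X_I$ of its members, let $\cn_I \simeq \cn$ be the Lie algebra of flat sections of $\cn_\sigma$ on $X_I$, and let $\check N_I$ be the corresponding unipotent group. Descent gives $\check T$-equivariant presentations as limits over a finite poset,
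\[ \Loc_{\check N}^\sigma = \lim_I\, \pt/\check N_I, \qquad \Gamma(X,\cn_\sigma) = \lim_I \cn_I . \]
We have $\cO(\pt/\check N_I) = C^\bullet(\cn_I)$ as commutative algebras, functorially in $I$. Indeed the algebraic de Rham complex of $\check N_I$ resolves $k$ by injective representations, and its invariants are $C^\bullet(\cn_I)$. It remains to check that $C^\bullet$ and $\cO$ take these finite limits to colimits of commutative algebras. Both send the final object to $k$, so it is enough to treat fiber products.

For Lie algebras, filter the map
\[ C^\bullet(\frh_1) \otimes_{C^\bullet(\frh)} C^\bullet(\frh_2) \to C^\bullet(\frh_1 \times_\frh \frh_2) \]
by symmetric degree. The filtration is finite in each weight. The associated graded map is the same map for the functor $\frh \mapsto \Sym(\frh^*[-1])$. It is an isomorphism because $\Sym$ preserves pushouts.

For stacks, consider the derived stacks $Y$ that admit an affine map to $\pt/U$ for some unipotent group $U$. They have affine diagonal and are closed under products, so they are closed under fiber products. On each of them $\cO_Y$ is a compact generator of $\QCoh(Y)$. For $\pt/U$ this holds because finite dimensional representations are compact generators and are iterated extensions of the trivial one. It follows for $Y$ because affine pushforward is conservative and preserves colimits. In particular these stacks are perfect, so pushforward along any map between them satisfies base change, see section 3 of \cite{BFN}. Given two such maps $f_1 : Y_1 \to Y$ and $f_2 : Y_2 \to Y$, the natural map
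\[ \cO(Y_1) \otimes_{\cO(Y)} \Gamma(Y,F) \to \Gamma(Y_1,f_1^*F) \]
is an isomorphism for $F = \cO_Y$. Both sides preserve colimits, so it is an isomorphism for all $F \in \QCoh(Y)$. Taking $F = f_{2*}\cO_{Y_2}$ gives $\cO(Y_1) \otimes_{\cO(Y)} \cO(Y_2) = \cO(Y_1 \times_Y Y_2)$.
\end{proof}

This establishes \eqref{Overview} for $\lambda \geq 0$. For other $\lambda$ both ends of \eqref{Overview} vanish. Dualizing and summing over $\lambda$ proves the main theorem.

\begin{example}
The bracket of $\cn$ first appears for $G = \SL(3)$ and $\lambda = \alpha_1+\alpha_2$. Here $X^\lambda = X^2$, and $\Upsilon^\lambda$ is the restriction map $k_{X^2} \to k_\Delta$ placed in degrees $-2$ and $-1$. Since $\rho-\lambda = 0$, the case $m=0$ of \eqref{FE} shows that $D\cF^\lambda$ vanishes on $\Delta$, so it too equals $j_!k[2]$. The Whittaker coefficient in degree $\lambda$ is dual to $\Gamma_c(X^2 \setminus \Delta, \sigma^{\alpha_1} \boxtimes \sigma^{\alpha_2})[2]$. Up to a shift this is the cone of the cup product
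\[ \Gamma(X,\sigma^{\alpha_1}) \otimes \Gamma(X,\sigma^{\alpha_2}) \to \Gamma(X,\sigma^{\alpha_1+\alpha_2}), \]
which on $H^1$ is the obstruction to assembling two extensions of rank one local systems into a $\check B$-local system.
\end{example}

\end{document}
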